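# A short proof that approximate Nash flows over time converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olver, Sering and Vargas Koch proved that strict $\delta$-equilibria of the deterministic queueing model converge to the exact equilibrium as $\delta\to0$, uniformly over an infinite time horizon. We give a short, self-contained proof. It rests on one inequality: the deviation of an approximate equilibrium from a thin-flow direction is bounded by the drop of an explicit convex potential, plus an error $O(\delta)$ that does not grow with time. No uniqueness, continuity or steady-state theorem for exact equilibria is used. The inequality also gives bounded error for every $\delta$, and error $O(\delta)$ when the equilibrium has finitely many phases.

## 1. Introduction

In the deterministic queueing model, infinitesimal agents travel from a source to a sink through a network of queues. The label $\ell_v(\theta)$ is the earliest time at which an agent entering at time $\theta$ can reach node $v$. In a *strict $\delta$-equilibrium*, every agent leaves every node of its path at most $\delta$ later than its label. The label vector $\ell$ is then called a *$\delta$-trajectory*. For $\delta=0$ it is called an *equilibrium trajectory*. Full definitions are in Section 2, and $\|\cdot\|$ is the maximum norm.

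We reprove the main theorem of Olver, Sering and Vargas Koch [7, Theorem 3.1].

**Theorem 1.** *Fix an instance, and let $\ell^*$ be the equilibrium trajectory starting from the empty network. For every $\varepsilon>0$ there is a $\delta>0$ such that every $\delta$-trajectory $\ell$ starting from the empty network satisfies*
$$\|\ell(\theta)-\ell^*(\theta)\|\le\varepsilon\qquad\text{for all }\theta\ge0 .$$

Separate reductions in [7], which we do not need, show that $\varepsilon$-equilibria and packet-routing equilibria are strict $\delta$-equilibria, with $\delta$ proportional to $\varepsilon$ or to the packet size.

**Previous work.** Koch and Skutella [5] described equilibria by thin flows. Cominetti, Correa and Larré [1] proved that thin flows and equilibria exist. Cominetti, Correa and Olver [2] proved that equilibria reach a steady state when the inflow is at most the minimum cut capacity. Olver, Sering and Vargas Koch [6] removed this restriction and deduced uniqueness and continuity of equilibrium trajectories. Convergence of packet routing along fixed paths was proved in [8].

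To my knowledge, the only previous proof of Theorem 1 is that of [7]; I refer to its arXiv version. It uses the uniqueness, continuity and quantitative steady-state theorems of [6] for a family of generalized subnetworks. It then inducts over these subnetworks, treats the times before and near steady state by different arguments, and tracks nine interdependent small parameters.

**What is new.** Our proof uses none of this machinery. It consists of a cut estimate (Lemma 5) and a short induction that turns the estimate into a potential inequality (Proposition 6). This one inequality handles both bounded times and the infinite tail. The standard facts that we need are reproved in the appendix, where the only outside tool is Kakutani's fixed point theorem. Uniqueness of the equilibrium trajectory is a consequence of the proof, not an input.

The main difficulty is that an arc may switch many times between having a queue and being unused. We assign each such arc whichever state suits the cut argument. By convexity, the cost of doing so depends only on the arc's distance from switching at the *end* of the interval. Each cut then gives a strict inequality between two subset sums of fixed numbers, which must hold with a fixed margin. The margin makes the potential drop linearly in the deviation, however long the interval is.

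We also obtain two new statements.

**Theorem 2.** *For each instance there is a constant $C$ such that the following hold for every $\delta>0$ and every $\delta$-trajectory $\ell$ starting from the empty network.*

1. *We have $\sup_\theta\|\ell(\theta)-\ell^*(\theta)\|\le C(1+\delta)$. If the inflow rate is at most the minimum cut capacity, every agent's journey time is at most $C(1+\delta)$.*
2. *If $\ell^*$ consists of finitely many affine pieces (phases), then $\sup_\theta\|\ell(\theta)-\ell^*(\theta)\|\le C\delta$.*

Part 1 gives boundedness without the restriction to small $\delta$, a question raised in [7]. Part 2 gives the linear rate suggested there, under a hypothesis that is not known to hold in general. Theorem 1 does not need this hypothesis.

**Borrowed ideas.** The potential is a variant of those in [2, 6]. Comparing two flows across level sets of label ratios comes from [1], and is used with a return arc in [7]. The induction follows the pattern of oscillation inequalities for perturbed Skorokhod problems [4, 9]. A long-run average flow, as in Section 5, also serves as a certificate in [3].

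## 2. The model and basic estimates

We use the model of [7]. An instance is a directed graph $(V,E)$ with $n$ nodes, capacities $\nu_e>0$, transit times $\tau_e>0$, a source $s$, a sink $t$ and an inflow rate $u>0$. Every node is reachable from $s$ and can reach $t$. A continuum of agents enters $s$ at rate $u$ from time $0$. Each agent chooses, measurably, a simple $s$–$t$ path and waiting times at its nodes.

Let $F_e^+(\xi)$ and $F_e^-(\xi)$ be the masses that have entered and left arc $e$ by time $\xi$. Queues are first-in-first-out, with ties broken by entry time into the network. They operate at capacity:
$$F_e^-(\xi+\tau_e)=\inf_{0\le\psi\le\xi}\bigl(F_e^+(\psi)+\nu_e(\xi-\psi)\bigr).$$
An agent at the back of the queue at time $\xi$ leaves $e$ at time
$$T_e(\xi)=\xi+\tau_e+\bigl(F_e^+(\xi)-F_e^-(\xi+\tau_e)\bigr)/\nu_e,$$
which is nondecreasing in $\xi$. The earliest arrival labels are given by
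$$\ell_s(\theta)=\theta,\qquad \ell_w(\theta)=\min_{e=vw}T_e(\ell_v(\theta))\quad(w\ne s).$$

In a strict $\delta$-equilibrium, each agent with entry time $\theta$ leaves each node $v$ of its path by time $\ell_v(\theta)+\delta$. Thus $\ell^*$ is a $\delta$-trajectory for every $\delta>0$. All trajectories start from the empty network, so $\ell(0)=\ell^*(0)$.

For $e=vw\in E$ and $p\in\mathbb R^V$ put
$$\sigma_e(p)=p_w-p_v-\tau_e .$$
When the trajectory is clear, we write $\sigma_e(\theta)$ for $\sigma_e(\ell(\theta))$. We use only three properties of the model.

- **(M1)** Labels are nondecreasing. For each $\theta$, the source reaches every node along arcs with $\sigma_e(\theta)\ge0$.
- **(M2)** The outflow rate of $e=vw$ is at most $\nu_e$. It equals $\nu_e$ during $[\ell_v(\theta)+\tau_e,\ \ell_w(\theta)]$, for each $\theta$.
- **(M3)** An agent with entry time $\theta$ reaches and leaves each node $v$ of its path during $[\ell_v(\theta),\ \ell_v(\theta)+\delta]$.

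For (M1), follow minimizing arcs backwards; the labels strictly decrease until $s$ is reached. For (M2), note that $e$ discharges at full rate during $[\xi+\tau_e,T_e(\xi)]$, and that $\ell_w(\theta)\le T_e(\ell_v(\theta))$. The lower bound in (M3) says that the labels are earliest arrival times; the appendix checks it against the tie-breaking rule.

Let $x_e(\theta)$ be the mass of agents with entry time at most $\theta$ whose path contains $e$. Add a new *return arc* $ts$ with
$$\nu_{ts}=u,\qquad x_{ts}(\theta)=u\theta,\qquad \sigma_{ts}\equiv+\infty,$$
and let $\bar E=E\cup\{ts\}$. Then $x(\theta)$ is an exact circulation on $\bar E$.

Put $L=n\max\{1,u/\min_e\nu_e\}$ and $\eta=2L\delta$. Given an interval $[\alpha,\beta]$, write $\Delta h=h(\beta)-h(\alpha)$. On this interval, call an arc

- *full* if $\sigma_e>\eta$ throughout,
- *idle* if $\sigma_e<-\eta$ throughout,
- *undecided* otherwise.

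**Lemma 3.** *Let $\ell$ be a $\delta$-trajectory with $\delta>0$. The following hold on every interval $[\alpha,\beta]$.*

*(a) $0\le\Delta\ell_v\le L(\beta-\alpha+\delta)$ for all $v$. Hence each label, and each $\sigma_e$ with $e\in E$, varies by at most $\eta$ on an interval of length at most $\delta$.*

*(b) $0\le\Delta x_e\le\nu_e(\Delta\ell_w+\delta)$ for all $e=vw\in\bar E$.*

*(c) If $e=vw$ is full, then $\Delta x_e\ge\nu_e(\Delta\ell_w-\delta)$. If $e$ is idle, then $\Delta x_e=0$.*

*Proof.* The return arc satisfies $\Delta x_{ts}=\nu_{ts}\Delta\ell_s$, so let $e=vw\in E$. By (M1)–(M3),
$$F_e^-(\ell_w(\theta))\le x_e(\theta)\le F_e^-(\ell_w(\theta)+\delta)\le F_e^-(\ell_w(\theta))+\nu_e\delta .$$
So $\Delta x_e$ differs by at most $\nu_e\delta$ from the outflow of $e$ during $[\ell_w(\alpha),\ell_w(\beta)]$. This gives (b).

If $\sigma_e(\alpha)\ge0$, then $\ell_v(\beta)+\tau_e\le\ell_w(\alpha)+\Delta\ell_v$. By (M2), $e$ then discharges at full rate during $[\ell_w(\alpha)+\Delta\ell_v,\ \ell_w(\beta)]$. Hence
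$$\sigma_e(\alpha)\ge0\quad\Longrightarrow\quad\Delta\ell_w\le\Delta\ell_v+\Delta x_e/\nu_e+\delta. \tag{1}$$
Summing along a path from (M1) and using $\Delta x_e\le u(\beta-\alpha)$ gives (a).

Let $e$ be full, and cut $[\alpha,\beta]$ into steps $[\theta,\theta']$ of length at most $\delta$. By (a),
$$\ell_w(\theta)\ge\ell_w(\theta')-\eta>\ell_v(\theta')+\tau_e .$$
So $e$ discharges at full rate during each $[\ell_w(\theta),\ell_w(\theta')]$, which gives the first part of (c). Finally, if an agent with entry time $\theta$ uses $e$, then $\sigma_e(\theta)\ge-\delta$ by (M3). This gives the second part. ∎

## 3. Thin flows and the potential

Fix a partition $\bar E=E^+\cup E^0\cup E^-$ with $ts\in E^+$. A *thin flow* for this partition consists of

- a vector $\lambda\in\mathbb R^V_{>0}$ with $\lambda_s=1$,
- a circulation $y$ on $\bar E$ with $0\le y_e\le k_e:=\nu_e\lambda_w$ for each $e=vw$,
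- an arc set $R$ along which $s$ reaches every node,

such that, for each $e=vw$:

- **(T1)** $y_e=k_e$ if $e\in E^+$, or if $e\in E^0$ and $\lambda_w>\lambda_v$;
- **(T2)** $y_e=0$ and $e\notin R$ if $e\in E^-$, or if $e\in E^0$ and $\lambda_w<\lambda_v$.

These are the usual normalized thin flows with resetting, written as circulations. The following existence statement is standard [1, 6] and is reproved in the appendix.

**Lemma 4.** *A thin flow exists for the partition with $E^0=E$. For every $T\ge0$, a thin flow also exists for the partition given by the signs of $\sigma_e(\ell^*(T))$.*

Fix a thin flow. Choose $\gamma>0$ so that any two distinct subset sums of $(k_e)_{e\in\bar E}$ differ by at least $n^2\gamma$. Let $f$ be a flow that sends $\gamma$ units from $s$ to each other node along a simple path in $R$. Then $\sum_e f_e\le(n-1)^2\gamma$. The purpose of $f$ is to control nodes through which $y$ sends nothing.

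The *potential* is the function $g=\sum_{e\in E^0}g_e$ on $\mathbb R^V$, where for $e=vw$
$$g_e=\frac1{\lambda_w}\max\bigl\{(k_e-y_e)\,\sigma_e,\ \ (-f_e-y_e)\,\sigma_e\bigr\}.$$
It is nonnegative, convex and Lipschitz. We write $g(\theta)$ for $g(\ell(\theta))$.

Call an interval $[\alpha,\beta]$ *compatible* if all arcs of $E^+$ are full on it and all arcs of $E^-$ are idle on it. For any interval put
$$r_v=\Delta\ell_v/\lambda_v\ge0,\qquad D=\max_v r_v-\min_v r_v .$$
The quantity $D$ is subadditive under concatenation of intervals. Since $r_s=\beta-\alpha$,
$$\|\Delta\ell-(\beta-\alpha)\lambda\|\le\|\lambda\|\,D. \tag{2}$$

## 4. The potential inequality

In this section $\ell$ is a $\delta$-trajectory with $\delta>0$. Constants depend only on the instance and on the data fixed in Section 3.

**Lemma 5 (cut estimate).** *Let $[\alpha,\beta]$ be compatible, and let $m\ge0$ satisfy $|\sigma_e(\beta)|\le m$ for every undecided arc $e$. Then*
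$$\Delta g+\gamma D\le O(\delta+m).$$

*Proof.* Let $A$ consist of the full arcs and the undecided arcs $vw$ with $r_v>r_w$. Put
$$b_e=k_e\quad(e\in A),\qquad b_e=-f_e\quad(e\notin A).$$

*From the potential to cuts.* Let $e=vw\in E^0$. The function $(b_e-y_e)\sigma_e/\lambda_w$ is one of the two pieces of $g_e$, so it is at most $g_e$ at time $\alpha$. At time $\beta$ it equals $g_e$ if $e$ is full or idle, and it is within $O(m)$ of $g_e$ otherwise. Therefore
$$\Delta g_e\le(b_e-y_e)\frac{\Delta\sigma_e}{\lambda_w}+O(m),\qquad\text{where}\quad
\frac{\Delta\sigma_e}{\lambda_w}=(r_w-r_v)+r_v\,\frac{\lambda_w-\lambda_v}{\lambda_w}.$$
We have $(b_e-y_e)(\lambda_w-\lambda_v)\le0$. Indeed, $\lambda_w>\lambda_v$ implies $y_e=k_e\ge b_e$, and $\lambda_w<\lambda_v$ implies $y_e=f_e=0\le b_e$. So $\Delta g_e\le(b_e-y_e)(r_w-r_v)+O(m)$.

For $e\notin E^0$, compatibility gives $b_e=y_e$. Also $\sum_{e=vw}y_e(r_w-r_v)=0$, because $y$ is a circulation. Summing over arcs gives
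$$\Delta g\le\sum_{e=vw\in\bar E}b_e(r_w-r_v)+O(m).$$

For $U\subseteq V$, let $b[U]$ be the sum of $b$ over arcs entering $U$ minus its sum over arcs leaving $U$. Let $\rho_0<\dots<\rho_q$ be the distinct values of $r$, and let $U_i=\{v:r_v\ge\rho_i\}$. The last inequality becomes
$$\Delta g+\gamma D\le\sum_{i=1}^q(\rho_i-\rho_{i-1})\bigl(b[U_i]+\gamma\bigr)+O(m).$$
Terms with $\rho_i-\rho_{i-1}\le2\delta/\min_v\lambda_v$ contribute $O(\delta)$. It suffices to show that $b[U_i]\le-\gamma$ for every other $i$.

*Bounding one cut.* Fix such an $i$. Write $U=U_i$ and $z=(\rho_{i-1}+\rho_i)/2>0$. Apply Lemma 3 to the arcs $e=vw$ crossing the cut.

- An entering arc in $A$ has $r_v<r_w$, so it is full. Thus $\Delta x_e\ge k_e(r_w-\delta/\lambda_w)>zk_e$.
- An entering arc outside $A$ has $\Delta x_e\ge0$.
- A leaving arc in $A$ has $\Delta x_e\le k_e(r_w+\delta/\lambda_w)<zk_e$.
- A leaving arc outside $A$ has $r_v>r_w$, so it is idle. Thus $\Delta x_e=0$.

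Suppose that some arc of $A$ crosses the cut. Since $\Delta x$ is a circulation, the sum of $k_e$ over entering arcs of $A$ is strictly smaller than the sum over leaving arcs of $A$. By the choice of $\gamma$, it is smaller by at least $n^2\gamma$. Hence
$$b[U]\le-n^2\gamma+\sum_e f_e\le-\gamma .$$

If no arc of $A$ crosses the cut, then every arc leaving $U$ is idle. Since $U\ne V$, (M1) forces $s\notin U$. Hence $b[U]=-f[U]=-\gamma|U|\le-\gamma$. ∎

We now remove the dependence on $m$.

**Proposition 6.** *There are constants $c,C>0$ such that, on every compatible interval $[\alpha,\beta]$,*
$$c\,\bigl\|\ell(\beta)-\ell(\alpha)-(\beta-\alpha)\lambda\bigr\|\ \le\ g(\alpha)-g(\beta)+C\delta .$$

*Proof.* We first show that, on any interval and for any $e=vw\in E^0$,
$$\Delta g\le\nu_e\,\Delta|\sigma_e|+O(D). \tag{3}$$
Move a point of $\mathbb R^V$ in direction $\lambda$.

- If $\lambda_w>\lambda_v$, then $\sigma_e$ increases and $g_e=(\nu_e+f_e/\lambda_w)\max\{-\sigma_e,0\}$.
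- If $\lambda_w<\lambda_v$, then $\sigma_e$ decreases and $g_e=\nu_e\max\{\sigma_e,0\}$.
- If $\lambda_w=\lambda_v$, then $\sigma_e$ is constant.

In every case neither $g_e$ nor $g_e-\nu_e|\sigma_e|$ increases. This holds for all arcs of $E^0$, so the Lipschitz function $g-\nu_e|\sigma_e|$ does not increase from $\ell(\alpha)$ to $\ell(\alpha)+(\beta-\alpha)\lambda$. By (2), the latter point is within $O(D)$ of $\ell(\beta)$. This proves (3).

Subdivide the given compatible interval by a finite grid with steps of length at most $\delta$. Let $\gamma_j=2^{-j}\gamma$. We prove by induction on $j$ that there is a constant $C_j\ge0$ such that
$$\Delta g+\gamma_jD\le C_j\delta \tag{4}$$
on every subinterval $[\alpha,\beta]$ with grid endpoints and at most $j$ undecided arcs. The case $j=|E|$, together with (2), proves the proposition. The case $j=0$ is Lemma 5 with $m=0$.

Let $j\ge1$, and let $N\subseteq E^0$ be the set of arcs undecided on $[\alpha,\beta]$. Arcs outside $N$ remain full or idle on every subinterval. Let $K>2$ be a constant chosen below. Call a grid point *far* if $|\sigma_e|>K\eta$ there for some $e\in N$.

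*The initial piece.* Let $\theta_0$ be the first grid point of $[\alpha,\beta]$ such that all grid points of $[\theta_0,\beta)$ are far. If $\theta_0>\alpha$, the preceding grid point is not far, so $|\sigma_e(\theta_0)|\le(K+1)\eta$ for all $e\in N$. By Lemma 5,
$$\Delta g+\gamma_jD\le O(K\delta)\qquad\text{on }[\alpha,\theta_0].$$
This holds trivially if $\theta_0=\alpha$.

*The remaining pieces.* Given $\theta_i<\beta$, choose $e\in N$ with $|\sigma_e(\theta_i)|>K\eta$. Let $\theta_{i+1}$ be the first grid point of $(\theta_i,\beta]$ at which $|\sigma_e|\le2\eta$, or $\beta$ if there is none. By Lemma 3(a), $e$ is full or idle on $[\theta_i,\theta_{i+1}]$. By induction, this piece satisfies
$$\Delta g+2\gamma_jD\le C_{j-1}\delta. \tag{5}$$

We claim that $\Delta g+\gamma_jD\le0$ on every such piece except possibly the last. If $D\ge C_{j-1}\delta/\gamma_j$, this follows from (5). Otherwise $D=O(\delta)$, while $|\sigma_e|$ drops by at least $(K-2)\eta$. Then (3) gives
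$$\Delta g+\gamma_jD\le-\nu_e(K-2)\eta+O(\delta),$$
with an implied constant independent of $K$. Since $\eta=2L\delta$, a large enough constant $K$ makes the right side negative.

Now sum over all pieces, using subadditivity of $D$. Only the initial piece and the last piece can contribute positive amounts, and these total at most $O(K\delta)+C_{j-1}\delta$. This proves (4). ∎

## 5. Proof of Theorem 1

Let $\ell^i$ be $\delta_i$-trajectories with $0<\delta_i\to0$. It suffices to show that $\ell^i\to\ell^*$ uniformly on $[0,\infty)$.

**Step 1: bounded times.** Let $T$ be the supremum of all $\theta$ such that $\ell^i\to\ell^*$ pointwise on $[0,\theta]$. Suppose that $T<\infty$. Then $\ell^i(T)\to\ell^*(T)$, by Lemma 3(a) if $T>0$ and by the common starting point if $T=0$.

Take a thin flow for the partition given by the signs of $\sigma_e(\ell^*(T))$. Its potential satisfies $g(\ell^*(T))=0$, so $g(\ell^i(T))\to0$. By Lemma 3(a), there is an $h>0$ such that, for all large $i$, the interval $[T,T+h]$ is compatible both for $\ell^i$ and for $\ell^*$ viewed as a $\delta_i$-trajectory. Since $g\ge0$, Proposition 6 applied to both gives
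$$\lim_i\ell^i(\theta)=\ell^*(T)+(\theta-T)\lambda=\ell^*(\theta)\qquad\text{for }\theta\in[T,T+h].$$
This contradicts the choice of $T$. So $\ell^i\to\ell^*$ pointwise everywhere. By Lemma 3(a), the convergence is uniform on bounded intervals.

**Step 2: a potential that tends to zero along $\ell^*$.** Now use the partition with $E^0=E$, for which every interval is compatible. Take any thin flow $(\lambda,y,R)$ for it. Apply Proposition 6 to $\ell^*$ and let $\delta\to0$. This shows that the nonnegative function $g(\ell^*(\theta))$ is nonincreasing, so it converges. The same inequality then shows that $\ell^*(\theta)-\theta\lambda$ converges, by the Cauchy criterion.

Consequently, for each $e=vw\in E$, the value $\sigma_e(\ell^*(\theta))$ has a limit $\sigma_e^\infty\in[-\infty,\infty]$. This limit is $+\infty$ if $\lambda_w>\lambda_v$, and $-\infty$ if $\lambda_w<\lambda_v$.

Let $x^*$ be the cumulative flow of the exact equilibrium. Let $y'$ be a limit point of the bounded circulations $x^*(\theta)/\theta$ as $\theta\to\infty$. Lemma 3(b) and (c), with a small fixed $\delta$, give
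$$0\le y'_e\le k_e,\qquad y'_e=k_e\ \text{ if }\sigma_e^\infty>0,\qquad y'_e=0\ \text{ if }\sigma_e^\infty<0 .$$
By (M1) at a large time, $s$ reaches every node along $R'=\{e\in E:\sigma_e^\infty\ge0\}$. So $(\lambda,y',R')$ is another thin flow for this partition.

Let $g'$ be its potential, built from a flow $f'$ on $R'$. Each term of $g'(\ell^*(\theta))$ tends to zero, because one of three cases applies:

- $\sigma_e^\infty>0$ and $y'_e=k_e$;
- $\sigma_e^\infty<0$ and $y'_e=f'_e=0$;
- $\sigma_e^\infty=0$.

Hence $g'(\ell^*(\theta))\to0$.

**Step 3: all times.** Fix $T$. Apply Proposition 6 with the potential $g'$ to both $\ell^i$ and $\ell^*$. For all $\theta\ge T$,
$$\|\ell^i(\theta)-\ell^*(\theta)\|\le\|\ell^i(T)-\ell^*(T)\|+\frac{g'(\ell^i(T))+g'(\ell^*(T))+2C\delta_i}{c}.$$
Together with Step 1, this gives
$$\limsup_i\ \sup_{\theta\ge0}\|\ell^i(\theta)-\ell^*(\theta)\|\le\frac{2g'(\ell^*(T))}{c}.$$
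The right side tends to $0$ as $T\to\infty$. ∎

## 6. Proof of Theorem 2

*Part 1.* Use the partition with $E^0=E$. Proposition 6 on $[0,\theta]$ gives
$$\|\ell(\theta)-\ell(0)-\theta\lambda\|=O(1+\delta),$$
and likewise for $\ell^*$. This proves the first claim. If $u$ is at most the minimum cut capacity, we may take $\lambda\equiv1$, $R=E$, and for $y$ any feasible static flow of value $u$ closed up by the return arc. Then $\ell_t(\theta)-\theta=O(1+\delta)$, and (M3) bounds the journey times.

*Part 2.* By Part 1 we may assume that $\delta$ is small. Split $[0,\infty)$ into finitely many intervals $[T,T')$, the last with $T'=\infty$, with two properties:

- $\ell^*$ is affine on $[T,T')$;
- each $\sigma_e(\ell^*(\cdot))$ that is nonzero at $T$ has no zero in $[T,T')$.

We treat these intervals in order. Suppose that the error $\|\ell-\ell^*\|$ is $O(\delta)$ at $T$, and take the thin flow of Step 1 at $T$. As shown there, its $\lambda$ is the slope of $\ell^*$ just after $T$, and hence on $[T,T')$. Also $g(\ell(T))=O(\delta)$.

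By Proposition 6, there is a constant $B_1$ such that the error at $\theta\in[T,T')$ is at most $B_1\delta$ whenever $\theta=T$ or $[T,\theta]$ is compatible. By Lemma 3(a), the error is then at most $B_2\delta$ on $[\theta,\theta+\delta]$, for a constant $B_2$.

For a suitable constant $B_3$ and small $\delta$, every arc outside $E^0$ satisfies
$$|\sigma_e(\ell^*(\theta))|>2B_2\delta+\eta\qquad\text{for }T\le\theta\le T'-B_3\delta .$$
So compatibility, and with it the bound $B_1\delta$, extends over this whole range in steps of length at most $\delta$. If $T'<\infty$, Lemma 3(a) keeps the error $O(\delta)$ on the remaining interval $[T'-B_3\delta,T']$. ∎

## Appendix: proofs of the standard facts

### Existence of thin flows (Lemma 4)

Let $H=E^+\cup E^0$. We first show that a thin flow exists under the following condition.

> $(*)$ Along arcs of $H$, the source reaches every node, and the head of every arc of $E^+$ reaches the source.

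Kakutani's theorem states that a correspondence from a nonempty compact convex subset of $\mathbb R^V$ to itself, with closed graph and nonempty convex values, has a fixed point.

For $\lambda$ in the standard simplex of $\mathbb R^V$, let $Y(\lambda)$ be the box of arc vectors $y$ satisfying $0\le y_e\le\nu_e\lambda_w$ and the equalities in (T1) and (T2). Write $y[v]$ for the net inflow at $v$, and let $M$ be the total capacity. Since $y[v]\le M\lambda_v$ and $\sum_v y[v]=0$, the correspondence
$$\lambda\mapsto\bigl\{(\lambda_v-y[v]/M)_{v\in V}:\ y\in Y(\lambda)\bigr\}$$
maps the simplex to itself. Kakutani's theorem gives a $\lambda$ and a circulation $y\in Y(\lambda)$.

For any such pair, no flow enters $Z=\{v:\lambda_v=0\}$, so none leaves it. An arc of $H$ leaving $Z$ would carry positive flow by (T1), so there is no such arc. Since $Z\ne V$, condition $(*)$ shows that $\lambda$ is positive at $s$, and then at all heads of arcs of $E^+$.

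To obtain $R$, apply this construction after adding to $E^+$ an arc $vs$ of capacity $\varepsilon$ for each $v\ne s$. Each added arc carries flow $\varepsilon\lambda_s>0$, so it lies on a flow-carrying cycle. Thus $s$ reaches every node along the set $R$ of flow-carrying arcs of $\bar E$.

Let $\varepsilon\to0$ along a sequence on which $R$ is constant and $(\lambda,y)$ converges. In the limit, $y\in Y(\lambda)$ is a circulation on $\bar E$. Each arc $vw\in R$ lies in $E^+$, or lies in $E^0$ and has $\lambda_w\ge\lambda_v$. As above, $\lambda$ is positive at $s$ and at the heads of $E^+$, so following $R$ shows that it is positive everywhere. Scaling to $\lambda_s=1$ gives a thin flow.

It remains to check $(*)$. For $E^0=E$ it is immediate. For the sign partition of $\ell^*(T)$, the first half is (M1). For the second half, write $\ell=\ell^*$ and let $e=vw\in E$ have $\sigma_e(T)>0$. Because of the return arc, it suffices to find a $w$–$t$ path in $H$. Lemma 3(a), Lemma 3(b) and (1) hold for $\ell^*$ with $\delta=0$; in particular, $\ell^*$ is continuous.

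By (M2), there are agents leaving $e$ at times that increase strictly to $\ell_w(T)$. Pass to a subsequence of them that use a common path $P$ and whose entry times converge to some $\alpha\le T$. By (M3) and continuity, $\ell_w(\alpha)=\ell_w(T)$, and every arc of $P$ has $\sigma(\alpha)\ge0$.

Consider the interval $[\alpha,T]$. If a node of $P$ has $\Delta\ell=0$, then no flow of $\Delta x$ passes through it, by Lemma 3(b). By (1), the next node of $P$ then also has $\Delta\ell=0$. Starting from $w$, we conclude that no flow of $\Delta x$ passes through $t$. So $u(T-\alpha)=0$, and $P$ lies in $H$. ∎

### The lower bound in (M3)

Fix $\theta$, let $\tau=\min_e\tau_e$, and call an agent *late* if its entry time is at least $\theta$. We show by induction on $j$ that no late agent reaches a node $w$ before time $\min\{\ell_w(\theta),j\tau\}$. This is clear for $j=0$ and for $w=s$.

Suppose that a late agent $a$ reaches $w$ through $e=vw$ before time $(j+1)\tau$. Then $a$ reached $v$ before time $j\tau$. By induction, $\ell_v(\theta)<j\tau$ and no late agent reaches $v$ before $\ell_v(\theta)$. The agents reaching $v$ at exactly that time form a null set, because arrival rates are bounded.

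So almost all agents that enter $e$ by time $\ell_v(\theta)$ are not late, and they are ahead of $a$ even in a tie. Hence $a$ leaves $e$ no earlier than $T_e(\ell_v(\theta))\ge\ell_w(\theta)$. ∎
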